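\documentclass[tbtags]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\dto{\overset{\mathrm{d}}{\to}}
\newcommand\E{\mathbf E}
\renewcommand\P{\mathbf P}
\newcommand\Var{\mathbf{Var}}
\newcommand\tot{\mathrm{tot}}

\begin{document}
\sloppy

\title{The branch lengths of large samples\\ in the coalescent with recombination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the external length of the coalescent with recombination is asymptotically normal as the sample size $n$ tends to infinity, however the recombination rate $\rho$ depends on $n$. Without recombination the correct normalization is known to use only half of the variance. We find the correct fraction for every $\rho$: it tends to 1 exactly when $n^{1/2-o(1)}\le\rho\le n^{2+o(1)}$. We also obtain the joint limit law of the lengths of finitely many orders, which changes at $\rho\approx n$, a central limit theorem for the total length, and a Brownian limit for the whole spectrum of lengths. These give the null distributions of the statistics of Watterson and of Fu and Li. The proofs use a martingale whose jumps are second differences along a random walk.
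\end{abstract}

\section{Introduction and results}

This paper determines the fluctuations of the branch lengths in the genealogy of a large sample of recombining sequences, with no restriction on the recombination rate.

The model is the ancestral recombination graph of Hudson (1983) and Griffiths and Marjoram (1997). A sequence is the interval $[0,1]$, and time runs into the past. At time 0 there are $n$ lineages, labelled $1,\ldots,n$. Each pair of lineages merges at rate 1. Each lineage splits at rate $\rho/2$ into a left and a right parent, and the split is marked with a uniform breakpoint in $[0,1]$. To trace the ancestry of a locus $x$, we follow the left parent if $x$ lies to the left of the breakpoint and the right parent otherwise. Let $\Pi_x(t)$ be the partition of $\{1,\ldots,n\}$ according to the lineage reached at time $t$. Each $\Pi_x$ is Kingman's coalescent. For $\rho=0$ all of them coincide.

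The \emph{length of order $r$} and the \emph{total length} are
\[ L_{n,r}:=\int_0^1\!\!\int_0^\infty \#\{\text{blocks of size $r$ in }\Pi_x(t)\}\,dt\,dx\ ,\qquad L_n^{\tot}:=\sum_{r=1}^{n-1}L_{n,r}\ . \]
Thus $L_{n,1}$ is the external length, averaged along the sequence. By Fu (1995), $\E(L_{n,r})=2/r$. Hence $\E(L_n^\tot)=2h$, where $h:=1+\frac12+\cdots+\frac1{n-1}$.

These lengths govern the site frequency spectrum. Let $\xi_r$ be the number of mutations carried by exactly $r$ of the sampled sequences. Given the graph, the $\xi_r$ are independent Poisson variables with means $\theta L_{n,r}/2$, where $\theta$ is the mutation rate. Watterson (1975) estimates $\theta$ from $\xi:=\sum_r\xi_r$, and the neutrality test of Fu and Li (1993) is based on $\xi-h\xi_1$.

For $\rho=0$, Janson and Kersting (2011) proved that $L_{n,1}$ is asymptotically normal, and observed that the normalization uses only half of the variance. Dahmer and Kersting (2015) extended this to finitely many orders, which are asymptotically independent. Later work treats the evolving Kingman coalescent (Dahmer and Kersting 2017) and coalescents with multiple mergers (Diehl and Kersting 2019, Birkner et al 2020). None of these models has recombination, although most sequences to which the statistics are applied do recombine.

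For $\rho>0$ the covariance of the total lengths at two loci satisfies a recursion due to Kaplan and Hudson (1985). Fearnhead (2003) and Wiuf (2006) proved consistency of estimators from long sequences. Depperschmidt et al (2015) proved a mixing bound for the trees along the sequence, with a constant that grows with the number of sampled leaves. We know of no limit law for the fluctuations of the lengths in large samples when $\rho>0$. One obstacle is that the trees do not form a Markov process along the sequence.

Throughout, $n\to\infty$ and $\rho=\rho_n\ge0$. Our first result is the following, with the convention that a fraction with denominator 0 equals $\infty$.

\begin{theorem}\label{T1}
For every sequence $\rho_n\ge0$,
\[ \frac{L_{n,1}-2}{\sqrt{\kappa_n\Var(L_{n,1})}}\ \dto\ N(0,1)\ ,\qquad\text{where}\quad \kappa_n:=\min\Bigl\{1,\ \frac{\log (n\vee\rho)}{2\,\bigl|\log \frac{n}{1\vee\rho}\bigr|}\Bigr\}\ . \]
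\end{theorem}

For $\rho=0$ this is the theorem of Janson and Kersting. For $\rho=n^\gamma$ we get
\[ \kappa_n=\begin{cases} 1/(2-2\gamma)\ , & 0\le\gamma\le 1/2\ ,\\ 1\ , & 1/2\le\gamma\le2\ ,\\ \gamma/(2\gamma-2)\ , & \gamma\ge2\ .\end{cases} \]
So recombination first removes the anomaly and then brings it back, and the picture is invariant under $\gamma\mapsto1/\gamma$. The two anomalies have different causes. For $\gamma<1/2$, part of the variance comes from external branches much longer than $n^{-1/2}$, as Janson and Kersting found. For $\gamma>2$, part of it comes from pairs of sequences that share a long segment with an ancestor much younger than $1/(n\sqrt\rho)$. In both cases the events in question are too rare to affect the limit law.

The joint law of the lengths of small order undergoes a transition in the middle of this range, at $\rho\approx n$. Fix $R\ge1$ and put $X_{n,r}:=L_{n,r}-2/r$ and $X_n:=(X_{n,1},\ldots,X_{n,R})$.

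\begin{theorem}\label{T2}
\begin{enumerate}[(i)]
\item Let $\rho/n\to0$ and $\ell:=\log\min(n/\rho,\sqrt n)$. Then
\[ \sqrt{\frac n{8\ell}}\,X_n\ \dto\ N(0,I_R)\ ,\qquad \Var(L_{n,r})\sim\frac8n\log\frac n{1\vee\rho}\ . \]
\item Let $\rho/n\to a\in(0,\infty)$. Then $\sqrt n\,X_n\dto N(0,\Sigma_a)$ with a positive definite matrix $\Sigma_a$, and the covariances converge as well.
\item Let $\rho/n\to\infty$ and $\ell:=\log\min(\rho/n,\sqrt\rho)$. Then
\[ \Bigl(\sqrt{\frac\rho{4\ell}}\,X_{n,1},\ \sqrt\rho\,X_{n,2},\ldots,\sqrt\rho\,X_{n,R}\Bigr)\ \dto\ N(0,1)\otimes N(0,\Sigma_\infty) \]
with a positive definite matrix $\Sigma_\infty$, and $\Var(L_{n,1})\sim\frac4\rho\log\frac\rho n$.
\end{enumerate}
\end{theorem}

The matrices are given in \eqref{Sa} and \eqref{Sinf} in terms of an ordinary differential equation. Part (i) contains the theorem of Dahmer and Kersting. It shows that their limit law survives unchanged up to $\rho=\sqrt n$, and that the independence of the orders survives as long as $\rho=o(n)$. Beyond the transition only the external length keeps a logarithmic factor.

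The total length behaves differently. For $\rho=0$ it has a Gumbel limit, but any unbounded amount of recombination makes it normal.

\begin{theorem}\label{T3}
If $\rho\to\infty$, then $(L_n^\tot-2h)/\sigma_\tot\dto N(0,1)$, where
\[ \sigma_\tot^2:=\frac{16\log(n\wedge\rho)+4\log^+\min(\rho/n,\sqrt\rho)}\rho\ . \]
Moreover $\Var(L_n^\tot)\sim\bigl(16\log(n\wedge\rho)+4\log^+(\rho/n)\bigr)/\rho$.
\end{theorem}

We can also say how these fluctuations are spread over the spectrum. For $0<\alpha\le1$ let $L_n(\alpha)$ be the sum of the $L_{n,r}$ with $r\le n^\alpha$ and $r<n$.

\begin{theorem}\label{T4}
Let $\rho=n^{\gamma+o(1)}$ with $0<\gamma<\infty$. Then, in the sense of finite-dimensional distributions,
\[ \sqrt{\frac\rho{\log n}}\,\bigl(L_n(\alpha)-\E L_n(\alpha)\bigr)_{0<\alpha\le1}\ \dto\ \bigl(W(g(\alpha))\bigr)_{0<\alpha\le1}\ , \]
where $W$ is a standard Brownian motion and
\[ g(\alpha):=4\bigl(\min(\gamma-1,\gamma/2)\bigr)^++16\bigl(\alpha-(1-\gamma)^+\bigr)^+\ . \]
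\end{theorem}

Thus disjoint bands of orders fluctuate independently. Above the frequency $r/n=1/\rho$, each unit of $\log r$ contributes the variance $16/\rho$. The first term of $g$ comes from the external length alone.

For the two statistics we obtain the following, with $\sigma_1^2:=\kappa_n\Var(L_{n,1})$.

\begin{corollary}\label{C5}
If $n$, $\rho$ and $\theta$ tend to infinity, at any relative speeds, then both
\[ \frac{\xi-\theta h}{\sqrt{\theta h+\theta^2\sigma_\tot^2/4}}\qquad\text{and}\qquad \frac{\xi-h\xi_1}{\sqrt{\theta h^2+\theta^2(\sigma_\tot^2+h^2\sigma_1^2)/4}} \]
converge in distribution to $N(0,1)$.
\end{corollary}

When $\theta$ and $\rho$ are of the same order, the second denominator is asymptotic to $h\sqrt\theta$ for $\rho=o(n)$, as if the sites were unlinked. For $\rho/n\to\infty$ the genealogical term dominates. We do not prove rates of convergence, and in view of the logarithms we expect them to be slow.

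Our method is to reveal the graph backwards in time rather than along the sequence. The conditional expectation of a length is then a martingale with explicit jumps, and its quadratic variation involves only two loci at a time. This allows estimates that are uniform in $n$ and $\rho$. Martingales for the block counting process were used by Berestycki et al (2010) and by Diehl and Kersting (2019). For the total length, the mean of our quadratic variation is the quantity computed by the Kaplan--Hudson recursion, see Durrett (2008), Section 3.1.

Section \ref{S2} introduces the martingale, and Section \ref{S3} studies its quadratic variation. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}, Theorems \ref{T3} and \ref{T4} in Section \ref{S5}, and Corollary \ref{C5} in Section \ref{S6}.

\section{The martingale}\label{S2}

A \emph{weight} is a function $w$ on $\{0,\ldots,n\}$ with $w(0)=w(n)=0$. We put $L(w):=\sum_rw(r)L_{n,r}$. Three kinds of weights occur:
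\begin{itemize}
\item \emph{fixed} weights, which do not depend on $n$ and vanish outside $\{1,\ldots,R\}$ (we assume $n>2R+4$);
\item the \emph{total} weight $w^\tot(r):=I_{\{0<r<n\}}$;
\item the \emph{band} weights $w^b(r):=I_{\{0<r\le b\}}$, for integers $1\le b<n$.
\end{itemize}
We write $\lesssim$ for an inequality up to a constant factor, and $c$ for a positive constant that may change from line to line. Constants may depend on a fixed weight and on exponents, but not on $n$, $\rho$, $b$, times or loci.

For a partition $\pi$ let $\varphi(\pi)$ be the sum of $w(\text{size})$ over its blocks. Let $u(\pi)$ be the expected time integral of $\varphi$ along Kingman's coalescent started in $\pi$. Suppose that $\pi$ has $k\ge2$ blocks, and single out two of them, of sizes $A$ and $B$. Let $D$ be the change of $u$ when these two merge. Arrange the other $k-2$ blocks in random order, and let $S_l$ be the total size of the first $l$ of them. Finally, put
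\[ \nabla w(s):=w(s+A+B)-w(s+A)-w(s+B)+w(s)\ . \]

\begin{proposition}\label{P6}
$kD$ is the average, over the order of the other blocks, of
\[ Z:=2\sum_{l=0}^{k-2}\Bigl(1-\frac l{k-1}\Bigr)\nabla w(S_l)\ . \]
\end{proposition}

\begin{proof}
In a coalescent with $k$ leaves the length of order $l<k$ has mean $2/l$. By exchangeability, the union of $l$ given blocks of $\pi$ is therefore a block for an expected time
\[ \frac2l\binom kl^{-1}=2\int_0^1z^{l-1}(1-z)^{k-l}\,dz\ . \]
Retain each block independently with probability $z$, and let $T_z$ be the total size retained. Then $u(\pi)=2\int_0^1\E(w(T_z))\,dz/z$. Merging the two blocks changes $\E(w(T_z))$ by $z(1-z)\E(\nabla w(T'_z))$, where $T_z'$ is the size retained among the other blocks. Now condition on the number $l$ of these that are retained, and use
\[ 2\binom{k-2}l\int_0^1z^l(1-z)^{k-1-l}\,dz=\frac2k\Bigl(1-\frac l{k-1}\Bigr)\ . \qedhere\]
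\end{proof}

Let $K=K_x(t)$ be the number of blocks of $\Pi_x(t)$. Given $K=k$, the block sizes in random order form a uniform composition of $n$ into $k$ positive parts (Kingman 1982). We write $\P_k$ and $\E_k$ for this law, and take $A$ and $B$ to be the first two parts. Then, for $k\ge2$,
\begin{equation}\label{comp}
\P_k(A=r)=\frac{\binom{n-r-1}{k-2}}{\binom{n-1}{k-1}}\le\frac{k-1}{n-1}\ ,\qquad \P_k(A=r,B=r')=\frac{\binom{n-r-r'-1}{k-3}}{\binom{n-1}{k-1}}
\end{equation}
for $r+r'<n$. Also $\P_k(A>s)\le e^{-s(k-1)/n}$ for integers $s\ge0$, so all moments of $Ak/n$ are bounded. Let $U$ be the number of blocks of size at most $R$, and $p:=U/K$. From \eqref{comp},
\begin{equation}\label{U}
\E_k(U)\lesssim k^2/n\ ,\qquad \E_k(U^2)\lesssim k^2/n+k^4/n^2\ .
\end{equation}

\begin{lemma}\label{L7}
\begin{enumerate}[(i)]
\item For the total weight, $D=-2/(k-1)$.
\item For a fixed weight,
\begin{equation}\label{Dfix}
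kD=2\bigl(w(A+B)-w(A)-w(B)\bigr)+O(p)\ ,
\end{equation}
and $\E_k((kD)^2)\lesssim k/n$. If $w(1)=0$, then also $\E_k((kD)^2)\lesssim(n-k)/n$.
\item For a band weight, $\E_k(|kD|^9)\lesssim1$ and $\E_k((kD)^2)\lesssim(bk/n)^{1/2}$. If $k\to\infty$, $bk/n\to\infty$ and $b/n\to0$, then $\E_k((kD+2)^2)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Here $u(\pi)=2\sum_{l<k}1/l$.

(ii) Only the terms with $l\le R$ contribute to $Z$, so $Z$ is bounded. The terms with $l\ge1$ vanish unless $S_1\le R$, and given the blocks this has probability at most $U/(k-2)\le3p$. This proves \eqref{Dfix}. Moreover $Z=0$ unless one of $A,B,S_1$ is at most $R$, which by \eqref{comp} has probability $\lesssim k/n$.

If $k\ge R+2$ and the first $R+2$ parts equal 1, then summation by parts gives
\begin{equation}\label{ones}
Z=2\sum_{l=0}^R\Bigl(1-\frac l{k-1}\Bigr)\bigl(w(l+2)-2w(l+1)+w(l)\bigr)=-\frac{2k}{k-1}\,w(1)\ .
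\end{equation}
A given part exceeds 1 with probability $(n-k)/(n-1)$. This proves the last bound for $k\ge R+2$, and for smaller $k$ it is trivial.

(iii) Since $w^b(r)=I_{\{r>0\}}-I_{\{r>b\}}$,
\[ Z=-2-2\sum_{l=0}^{k-2}\Bigl(1-\frac l{k-1}\Bigr)f(S_l)\ ,\qquad f:=I_{(b-A-B,\,b-A]}-I_{(b-B,\,b]}\ . \]
Put $n':=n-A-B$. Given $A$ and $B$, the points $S_1,\ldots,S_{k-3}$ form a uniform subset of $\{1,\ldots,n'-1\}$. If $A+B\le n/2$, the number of these points in the support of $f$ is hypergeometric with mean $\lesssim Bk/n$. Otherwise it is at most $k\le2(A+B)k/n$. Hence all moments of $\sum_l|f(S_l)|$, and thus of $Z$, are bounded. Since $Z=0$ unless one of $A,B,S_1$ is at most $b$, the second bound follows from \eqref{comp} and the Cauchy--Schwarz inequality.

For the last claim we may restrict to the event $A+B\le b$, whose probability tends to 1. On this event the number of $l$ with $S_l\le b$ has mean $\lesssim1+bk/n=o(k)$. By the moment bounds, $Z+2+2\sum_lf(S_l)\to0$ in $L^2$. It remains to show that the average of $\sum_lf(S_l)$ over the orders tends to 0 in $L^2$.

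Fix $A$ and $B$. For large $n$ the function $f$ is supported in $\{1,\ldots,n'-1\}$, with $\sum f=0$ and $\sum f^2\le2B$. Put $k':=k-2$. We generate the other parts by cutting the cycle $\mathbb Z/n'\mathbb Z$ at a uniform $k'$-subset $\mathcal C$, and reading the arcs from a uniform point of $\mathcal C$. The unordered parts are determined by $\mathcal C$, so by Jensen's inequality it suffices to average over the starting point only. This average is $T/k'$, where
\[ T:=\sum_{\{i,j\}\subset\mathcal C}f_{ij}\ ,\qquad f_{ij}:=f(j-i)+f(i-j)\ . \]
Let $G:=\sum_{\{i,j\}}f_{ij}^2\le4n'B$, the sum being over all pairs in the cycle. All row sums of $(f_{ij})$ vanish. Therefore the products $f_{ij}f_{i'j'}$ sum to $-2G$ over pairs with one common point, and to $G$ over disjoint pairs. If $p_j$ is the probability that $j$ given points lie in $\mathcal C$, we get
\[ \E(T^2)=G(p_2-2p_3+p_4)\le Gp_2\le 4Bk'^2/n'\ . \]
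Since $\E_k(B/n)=1/k\to0$, the claim follows.
\end{proof}

We return to the graph. A lineage \emph{carries} $x$ if it is ancestral to a block of $\Pi_x(t)$. For lineages $i,j$ present at time $t$, let $D_{ij}(x)$ be the value of $D$ for $\Pi_x(t)$ and their two blocks. We set $D_{ij}(x):=0$ unless both carry $x$. Let $\mathcal F_t$ be generated by the graph up to time $t$. With respect to this filtration each $\Pi_x$ is Markov. Hence
\[ M_t:=\E(L(w)\mid\mathcal F_t)-\E L(w)=\int_0^1\Bigl(\int_0^t\varphi(\Pi_x(s))\,ds+u(\Pi_x(t))\Bigr)dx-\E L(w)\ . \]
A split changes none of the partitions. So $M$ is a compensated sum of jumps: when $i$ and $j$ merge, which happens at rate 1, it jumps by $J_{ij}:=\int_0^1D_{ij}(x)\,dx$. Put
\[ q_t(x,y):=\sum_{i<j}D_{ij}(x)D_{ij}(y)\ ,\qquad \Lambda_t:=\sum_{i<j}|J_{ij}|^{9/4}\ , \]
\[ Q_t:=\sum_{i<j}J_{ij}^2=\int_0^1\!\!\int_0^1q_t(x,y)\,dx\,dy\ . \]
Then $\langle M\rangle_t=\int_0^tQ_s\,ds$, and for $0\le s<s'\le\infty$
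\begin{equation}\label{L1L2}
\Var(M_{s'}-M_s)=\int_s^{s'}\E(Q_t)\,dt\ ,\qquad \E|M_{s'}-M_s|\le2\int_s^{s'}\E\sum_{i<j}|D_{ij}(x)|\,dt\ .
\end{equation}

We use the martingale central limit theorem in the following form.

\begin{lemma}\label{L8}
Let $s<s'\le\infty$ and $\sigma>0$ be deterministic and depend on $n$. Suppose that $\sigma^{-2}\int_s^{s'}Q_t\,dt\to v$ in probability, for a constant $v$, and that $\int_s^{s'}\E(\Lambda_t)\,dt=o(\sigma^{9/4})$. Then $(M_{s'}-M_s)/\sigma\dto N(0,v)$. Finitely many such increments over disjoint time intervals, possibly with different weights, are asymptotically independent.
\end{lemma}

\begin{proof}
A linear combination of the normalized increments is the terminal value of a compensated sum of jumps $\tilde M$, with jump sizes $\tilde J_{ij}$. Its bracket $\langle\tilde M\rangle_\infty$ converges in probability to the corresponding combination $\tilde v$ of the variances. Let $\Psi_t:=\int_0^t\sum_{i<j}(e^{\mathrm i\tilde J_{ij}}-1-\mathrm i\tilde J_{ij})\,ds$. Then $\exp(\mathrm i\tilde M-\Psi)$ is a local martingale. It is bounded if we stop when $\langle\tilde M\rangle$ reaches $\tilde v+1$, and this happens with probability tending to 0. By the second assumption $\Psi_\infty\to-\tilde v/2$ in probability. Hence $\E(e^{\mathrm i\tilde M_\infty})\to e^{-\tilde v/2}$.
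\end{proof}

The logarithms arise from an elementary averaging principle. Let $s'/s\to\infty$, and let $Y_t\ge0$ have uniformly bounded means for $s<t<s'$. If $Y_t$ converges in $L^1$ to a constant $y$ whenever $t/s\to\infty$ and $s'/t\to\infty$, then
\begin{equation}\label{av}
\frac1{\log(s'/s)}\int_s^{s'}Y_t\,\frac{dt}t\ \to\ y\qquad\text{in }L^1\ .
\end{equation}

\section{The quadratic variation}\label{S3}

The number of blocks at time $t$ is of the order $m:=(t+1/n)^{-1}$ for $t\le1$. More precisely, if the coalescent starts with $k\le n$ blocks, then for $\beta\ge1$
\begin{equation}\label{K}
\E\bigl(K(t)^\beta;K(t)\ge2\bigr)\lesssim m^\beta e^{-ct}\ ,\qquad \E\bigl(K(t)^{-\beta}\bigr)\lesssim(t+1/k)^\beta\ .
\end{equation}
Indeed, the generator applied to $f(k)=k^\beta I_{\{k\ge2\}}$ is at most $-f^{1+1/\beta}/4\le-f/4$. Applied to $f(k)=k^{-\beta}$ it is $\lesssim f^{1-1/\beta}$. Both bounds follow from Jensen's inequality and integration. We also use the standard fact that $tK(t)\to2$ in probability if $t\to0$ and $nt\to\infty$. By \eqref{K} this holds in every $L^\beta$. Below, powers of $1+t$ are absorbed into $e^{-ct}$ without comment.

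Fix two loci $x,y$ and put $\lambda:=\rho|x-y|$. The lineages carrying $x$ or $y$ form a Markov chain. Call a lineage \emph{linked} if it carries both, and let $N=N(t)$ be the number of linked lineages. Each of them separates into an $x$-lineage and a $y$-lineage at rate $\lambda/2$.

\begin{lemma}\label{L9}
From any initial state with $K_x,K_y\le n$,
\[ \E\bigl(N(t)(N(t)-1)\bigr)\lesssim m^2(1+\lambda t)^{-2}e^{-ct}\ . \]
\end{lemma}

\begin{proof}
For $\lambda t\le1$ this follows from \eqref{K}, so let $\lambda t>1$. Put
\[ H:=N(N-1)\ ,\qquad G:=NK_xK_yI_{\{K_x\ge2\}}\ . \]
The number $N$ increases only when a lineage carrying only $x$ merges with one carrying only $y$. This has rate $(K_x-N)(K_y-N)$ and leaves $K_x$ and $K_y$ unchanged. No other merger increases $G$ or $H$. Taking the separations into account, we obtain
\[ (\E G)'\le-\tfrac\lambda2\,\E G+\E(K_x^2K_y^2;K_x\ge2)\ ,\qquad (\E H)'\le-\lambda\,\E H+2\,\E G\ . \]
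On $[t/2,t]$ the last term of the first inequality is $\lesssim m^4e^{-ct}$, by \eqref{K}. At time $t/2$ we have $\E G\lesssim m^3e^{-ct}$ and $\E H\lesssim m^2e^{-ct}$. Thus, for $t/2\le s\le t$,
\[ \E G(s)\lesssim\bigl(m^3e^{-\lambda(s-t/2)/2}+m^4/\lambda\bigr)e^{-ct}\ , \]
and consequently
\[ \E H(t)\lesssim\bigl(m^2e^{-\lambda t/2}+m^3te^{-\lambda t/4}+m^4/\lambda^2\bigr)e^{-ct}\ . \]
Since $mt\le1$, the claim follows.
\end{proof}

This lemma reduces the bounds we need to the one-locus quantity $v_t:=\E(q_t(x,x))$.

\begin{proposition}\label{P10}
For the three kinds of weights, and for $w^b-w^\tot$, we have $v_t\lesssim1$, $\E\sum_{i<j}|D_{ij}(x)|\lesssim n$ and
\begin{align}
\E|q_t(x,y)|&\lesssim(1+\lambda t)^{-3/2}e^{-ct}\ ,\label{bq}\\
\E(Q_t)&\lesssim v_t^{1/6}(1+\rho t)^{-1}e^{-ct}\ ,\label{bQ}\\
\E(\Lambda_t)&\lesssim(\rho t)^{-5/4}m^{-1/4}e^{-ct}\ .\label{bL}
\end{align}
For fixed weights, in addition,
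\begin{equation}\label{bF}
\E(Q_t)\lesssim\frac{e^{-ct}}{(1+nt)\sqrt{1+\rho t}}\ ,\qquad \E(\Lambda_t)\lesssim\frac1{nt^{3/4}}\ ,\qquad \E\sum_{i<j}|D_{ij}(x)|\lesssim\frac1{nt^2}\ .
\end{equation}
\end{proposition}

\begin{proof}
In all cases $\E_k(|kD|^9)\lesssim1$ by Lemma \ref{L7}. This gives the first two bounds. Together with \eqref{K} it gives $\E\sum_{i<j}|D_{ij}(x)|^\beta\lesssim m^{2-\beta}$ for $\beta=8,9$. For $\delta\in\{0,1/4\}$ let $q^\delta(x,y)$ be the sum of $|D_{ij}(x)|^{2+\delta}$ over the pairs of linked lineages. By H\"older's inequality and Lemma \ref{L9},
\begin{equation}\label{qd}
\E(q^\delta(x,y))\le\bigl(\E N(N-1)\bigr)^{3/4}\Bigl(\E\sum_{i<j}|D_{ij}(x)|^{8+4\delta}\Bigr)^{1/4}\lesssim \frac{m^{-\delta}e^{-ct}}{(1+\lambda t)^{3/2}}\ .
\end{equation}
Since $2|q_t(x,y)|\le q^0(x,y)+q^0(y,x)$, we get \eqref{bq} and also $\E|q_t(x,y)|\le v_t$. These two bounds imply $\E|q_t(x,y)|\lesssim v_t^{1/6}(1+\lambda t)^{-5/4}e^{-ct}$. Integrating over $x$ and $y$ gives \eqref{bQ}.

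Let $O$ be the set of loci carried by both $i$ and $j$, and $|O|$ its Lebesgue measure. For every $x$ we have $|O|^{5/4}\lesssim\int_O|x-y|^{1/4}\,dy$. Thus
\[ |J_{ij}|^{9/4}\le|O|^{5/4}\int_O|D_{ij}(x)|^{9/4}\,dx\lesssim\int_O\int_O|x-y|^{1/4}|D_{ij}(x)|^{9/4}\,dx\,dy\ . \]
Summing over $i<j$ and using \eqref{qd} with $\delta=1/4$ gives \eqref{bL}.

Now let $w$ be fixed. By \eqref{Dfix}, $K|D|\lesssim I_{\{A\le R\}}+I_{\{B\le R\}}+p$. Hence
\[ \sum_{i<j}|D_{ij}(x)|\lesssim U\ ,\qquad \sum_{i<j}|D_{ij}(x)|^{9/4}\lesssim UK^{-5/4}\ ,\qquad q^0(x,y)\lesssim\frac U{K^2}\sqrt{N(N-1)}\ . \]
The last two bounds in \eqref{bF} follow from \eqref{U}, \eqref{K} and Jensen's inequality. For the first, note that $U$ is nonincreasing in time. We restart the chain at time $t/2$ and apply the Cauchy--Schwarz inequality, \eqref{K} and Lemma \ref{L9}:
\[ \E(q^0(x,y)\mid\mathcal F_{t/2})\lesssim U(t/2)\Bigl(t+\frac1{K(t/2)}\Bigr)^2\frac{m\,e^{-ct}}{1+\lambda t}\ . \]
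By \eqref{U} and \eqref{K}, the product of the first two factors has mean $\lesssim(1+t)^2/n$. As $m/n=(1+nt)^{-1}$, it remains to integrate over $x$ and $y$.
\end{proof}

We record a consequence for $\rho\to\infty$. Put
\[ t_0:=\max\Bigl(\frac1\rho,\frac1{n\sqrt\rho}\Bigr)\ . \]
If $t_0=1/\rho$ we use the first formula in \eqref{L1L2}, and otherwise the second. In both cases
\begin{equation}\label{early}
\E|M_s|\lesssim\rho^{-1/2}\qquad\text{for }s\le t_0\ .
\end{equation}
For $s\ge t_0$ we get from \eqref{bL}
\begin{equation}\label{late}
\int_s^\infty\E(\Lambda_t)\,dt\lesssim\rho^{-5/4}\bigl((ns)^{-1/4}+\log\rho\bigr)\lesssim\rho^{-9/8}\ .
\end{equation}

Next we identify the limits of $q_t$. Here $t$, $x$ and $y$ may depend on $n$.

\begin{proposition}\label{P11}
Suppose that $\lambda t\to\sigma\in[0,\infty)$.
\begin{enumerate}[(i)]
\item Let $w$ be fixed and $nt\to\tau\in[0,\infty)$. Then $q_t(x,y)\to\bar q(\tau,\sigma)$ in $L^1$. The limit is deterministic, nonnegative, continuous in $(\tau,\sigma)$ and quadratic in $w$. We have $\bar q(0,\sigma)=2w(1)^2e^{-\sigma}$. If $w\ne0$, then $\bar q(\tau,0)>0$ for some $\tau>0$.
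\item For the total weight, $q_t(x,y)$ converges in $L^1$ to $2e^{-\sigma}$ if $nt\to0$, and to $2(1+\sigma/4)^{-2}$ if $nt\to\infty$ and $t\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For these weights $KD$ is bounded, and hence so is $q_t$. It suffices to prove convergence in probability.

(i) Give each lineage the type $(r,r')$, where $r$ and $r'$ are the sizes of its blocks at $x$ and $y$. A missing block has size 0, and all sizes above $R$ are identified. Mergers add the types, and a separation turns $(r,r')$ into $(r,0)$ and $(0,r')$. Rescale the time interval $[0,t]$ to $[0,1]$. Then each pair merges at rate $(\tau+o(1))/n$, and each linked lineage separates at rate $\sigma/2+o(1)$.

We apply the law of large numbers for density dependent Markov chains (Ethier and Kurtz 1986, Theorem 11.2.1). It says that the numbers of lineages of the various types, divided by $n$, converge to the solution of the differential equation given by the drift. Here the initial value is the unit mass at $(1,1)$. The vector field is polynomial and linear in $(\tau,\sigma)$, and the total mass is at most 2. So the solution depends continuously on $(\tau,\sigma)$. In particular $K_x/n$ and $K_y/n$ tend to $z:=2/(2+\tau)>0$.

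By Proposition \ref{P6}, $KD$ equals $2\sum_{l=0}^R\E(\nabla w(S_l))+O(1/K)$, where $S_l$ may now be taken to be a random walk whose steps follow the empirical distribution of the block sizes. Given the types of the two lineages, this is a polynomial in the frequencies of the sizes $1,\ldots,R$. Summing over pairs of linked types, we see that $q_t(x,y)$ converges to a continuous function $\bar q(\tau,\sigma)$.

For $\tau=0$ all but $o(n)$ blocks are singletons and $N/n\to e^{-\sigma/2}$. With \eqref{ones} this gives $\bar q(0,\sigma)=2w(1)^2e^{-\sigma}$.

To prove nonnegativity, construct the two-locus chain as follows. Let all lineages split at rate $\lambda$, and at each split let the two loci choose a parent by independent fair coins. Given this graph, $D_{ij}(x)$ and $D_{ij}(y)$ are independent and identically distributed. Hence $\E(q_t(x,y))\ge0$.

Finally, $\sum_{i<j}D_{ij}(x)=-\varphi(\Pi_x(t))$ by the definition of $u$. So $q_t(x,x)\ge2\varphi^2/K^2$. By \eqref{comp}, $\varphi/K\to\sum_rw(r)z(1-z)^{r-1}$, which is a nonzero polynomial in $z$ if $w\neq0$.

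(ii) Here $q_t(x,y)=2N(N-1)/((K_x-1)(K_y-1))$, and the case $nt\to0$ is covered by the above. Let $nt\to\infty$ and $t\to0$, and fix $\varepsilon\in(0,1)$. Uniformly for $\varepsilon\le s\le1$, both $tK_x(st)$ and $tK_y(st)$ tend to $2/s$ in probability. The process $N$ has jumps $\pm1$ and drift
\[ (K_x-N)(K_y-N)-\tbinom N2-\tfrac\lambda2N\ . \]
On $[\varepsilon t,t]$ its jump rate is $O_P(t^{-2})$, so the martingale part of $tN$ is $O_P(t^{1/2})$. By Gronwall's inequality, $stN(st)/2$ is within $o_P(1)$ of a solution of
\[ s\nu'(s)=(1-\nu)(2-\nu)-\tfrac12\sigma s\nu\ ,\qquad \nu(\varepsilon)\in[0,1]\ . \]
Such solutions stay in $[0,1]$. One of them is $\nu(s)=4/(4+\sigma s)$, as one checks by substitution. The difference $\Delta$ of two solutions $\nu_1,\nu_2$ satisfies $s\Delta'=-(3-\nu_1-\nu_2+\sigma s/2)\Delta$, whence $|\Delta(1)|\le\varepsilon$. Letting $\varepsilon\to0$ we obtain $N(t)/K_x(t)\to4/(4+\sigma)$.
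\end{proof}

If also $\rho t\to\infty$, we may substitute $\sigma=\rho t(y-x)$ in the integral defining $Q_t$, and use dominated convergence with the majorant \eqref{bq}. This gives, in $L^1$,
\begin{equation}\label{lim}
\rho t\,Q_t\ \to\ \begin{cases}\Gamma(\tau):=2\int_0^\infty\bar q(\tau,\sigma)\,d\sigma\ , & w\text{ fixed},\ nt\to\tau\ ,\\ 4\ , & w=w^\tot,\ nt\to0\ ,\\ 16\ , & w=w^\tot,\ nt\to\infty,\ t\to0\ .\end{cases}
\end{equation}
Note that $\Gamma(0)=4w(1)^2$.

It remains to treat the times at which small blocks are rare and the loci are still almost completely linked. Put $|w|^2:=\sum_rw(r)^2$.

\begin{proposition}\label{P12}
Let $w$ be fixed, and let $t\to0$, $nt\to\infty$ and $\rho t\to0$. Then $nt\,\E(Q_t)\to8|w|^2$. If also $nt^2\to0$, then $nt\,Q_t\to8|w|^2$ in $L^1$.
\end{proposition}

\begin{proof}
Let $w_i(x)$ be the weight of the block that lineage $i$ carries at $x$, and put $V_x:=\sum_iw_i(x)^2$. We show that, uniformly in $x$ and $y$,
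\begin{equation}\label{qV}
\E|q_t(x,y)-2tV_x|=o\bigl(1/(nt)\bigr)\ .
\end{equation}
This suffices. Indeed, let $U_r$ be the number of blocks of size $r$. By \eqref{comp}, $\E_k(U_r)\sim k^2/n$ and $\E_k(U_r(U_r-1))\sim(k^2/n)^2$ if $k\to\infty$ and $k=o(n)$. Since $tK\to2$, and in view of \eqref{U}, we get $nt^2\E(V_x)\to4|w|^2$. If $nt^2\to0$, then Chebyshev's inequality shows that $nt^2V_x\to4|w|^2$ in probability, and hence in $L^1$.

To prove \eqref{qV}, first replace $D_{ij}(x)$ by $-t(w_i(x)+w_j(x))$ for all pairs carrying $x$, and likewise at $y$. By \eqref{Dfix}, the squared errors sum to $\lesssim p(tK-2)^2+p^2$. By \eqref{U} this has mean $o(1/(nt))$. Since $v_t\lesssim1/(nt)$, the Cauchy--Schwarz inequality allows us to replace $q_t(x,y)$ by
\[ t^2(N-2)V+t^2\Bigl({\sum}'w_i(x)\Bigr)\Bigl({\sum}'w_i(y)\Bigr)\ ,\qquad V:={\sum}'w_i(x)w_i(y)\ , \]
where $\sum'$ runs over the linked lineages. The second term has absolute mean $\lesssim t^2\E(U^2)=o(1/(nt))$.

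Now condition on the whole tree $\Pi_x$, as in the construction of Wiuf and Hein (1999). The mergers that change $\Pi_x$ can be driven by clocks attached to pairs of its blocks, independent of all other clocks. So the other transitions keep their rates under this conditioning. The number $F:=K_y-N$ of lineages carrying only $y$ increases at rate at most $\lambda K_x/2$, and decreases at rate at least $FK_x$. Since $F(0)=0$,
\begin{equation}\label{F}
\E(F(s)\mid\Pi_x)\le\lambda/2\qquad\text{for all }s\ .
\end{equation}
Consider a block of $\Pi_x(t)$ of size at most $R$. Its subtree has length at most $Rt$. Its lineage carries the same block at $y$, unless a separation occurs on this subtree or a lineage carrying only $y$ merges into it. By \eqref{F}, the conditional probability of this exception is at most $R\lambda t$. Therefore
\[ \E|V-V_x|\lesssim\lambda t\,\E(U)\ . \]
Write $U_x,U_y$ for $U$ at the two loci, so that $|V|\lesssim\min(U_x,U_y)$. Using \eqref{F} with the roles of $x$ and $y$ exchanged, and then \eqref{U}, we obtain
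\[ \E\bigl|(N-2-2/t)V\bigr|\lesssim\E\bigl((K_x-N)U_y\bigr)+\E\bigl(|K_x-2-2/t|\,U_x\bigr)\lesssim\frac{\lambda+o(1/t)}{nt^2}\ . \]
As $\lambda t\le\rho t\to0$ and $\E(U)\lesssim1/(nt^2)$, the last two estimates give \eqref{qV}.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S4}

\begin{proof}[Proof of Theorem \ref{T2}]
By the Cram\'er--Wold device it suffices to consider $M_\infty=L(w)-\E L(w)$ for fixed weights $w$.

(i) By \eqref{bF}, the intervals $(0,1/n)$ and $(1/(1\vee\rho),\infty)$ contribute $O(1/n)$ to $\int\E(Q_t)\,dt$. Between them, Proposition \ref{P12} and \eqref{av} apply to $nt\,\E(Q_t)$. This gives the asymptotics of the variance.

Put $t_1:=\min(1/\rho,n^{-1/2})$, so that $\ell=\log(nt_1)\to\infty$. We claim that
\[ \E|M_\infty-M_{t_1}|\lesssim n^{-1/2}\ . \]
If $t_1=1/\rho$, this follows from the variance bound just stated. If $t_1=n^{-1/2}$, it follows from the second formula in \eqref{L1L2} and the last bound in \eqref{bF}. Next, Proposition \ref{P12} and \eqref{av} on $(1/n,t_1)$, together with \eqref{bF}, give
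\[ \frac n\ell\int_0^{t_1}Q_t\,dt\to8|w|^2\quad\text{in }L^1\ ,\qquad \int_0^{t_1}\E(\Lambda_t)\,dt\lesssim\frac{t_1^{1/4}}n\le n^{-9/8}\ . \]
The last bound is $o((\ell/n)^{9/8})$, so Lemma \ref{L8} applies.

(ii) Substitute $t=\tau/n$. By \eqref{bF}, $\E(Q_{\tau/n})$ is at most a constant, depending on $a$, times $(1+\tau)^{-3/2}$. Proposition \ref{P11} and dominated convergence show that $n\int_0^\infty Q_t\,dt$ converges in $L^1$ to
\begin{equation}\label{Sa}
w^\top\Sigma_aw:=\int_0^\infty\!\!\int_0^1\!\!\int_0^1\bar q\bigl(\tau,a\tau|x-y|\bigr)\,dx\,dy\,d\tau\ .
\end{equation}
This is positive for $w\ne0$, by the properties of $\bar q$. The times after $t_1:=n^{-3/4}$ contribute $o(1/n)$ to the variance, and $\int_0^{t_1}\E(\Lambda_t)\,dt\lesssim n^{-19/16}=o(n^{-9/8})$. Again Lemma \ref{L8} applies.

(iii) Now $\ell=\log(1/(nt_0))\to\infty$. Put $t_*:=1/(n\ell)$, so that $t_0<t_*$. We show that the external length is determined before $t_*$ and the other lengths after $t_*$.

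Let $w=I_{\{1\}}$. By Lemma \ref{L7} and \eqref{K}, $v_t\lesssim(1+nt)^{-1}$. So \eqref{bQ} gives $\rho t\,\E(Q_t)\lesssim(1+nt)^{-1/6}$ and $\E(Q_t)\lesssim1$. The times outside $(1/\rho,1/n)$ thus contribute $O(1/\rho)$ to the variance, and \eqref{lim} and \eqref{av} yield $\Var(L_{n,1})\sim4\rho^{-1}\log(\rho/n)$. Moreover
\[ \Var(M_\infty-M_{t_*})\lesssim\frac{1+\log\ell}\rho\ ,\qquad \frac\rho\ell\int_{t_0}^{t_*}Q_t\,dt\to4\quad\text{in }L^1\ . \]
By \eqref{early}, $M_\infty=M_{t_*}-M_{t_0}+o_P(\sqrt{\ell/\rho})$. By \eqref{late}, this increment satisfies the assumptions of Lemma \ref{L8} with $\sigma^2=\ell/\rho$.

Now let $w(1)=0$. Since $\E(n-K(t))\le n^2t/2$, Lemma \ref{L7} gives $v_t\lesssim\min(nt,1/(nt))$. With $\tau=nt$ we get $\rho t\,\E(Q_t)\lesssim\min(\tau,1/\tau)^{1/6}$. Hence $\Var(M_{t_*})=o(1/\rho)$. By \eqref{lim} and dominated convergence, $\rho\int_{t_*}^\infty Q_t\,dt$ converges in $L^1$ to
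\begin{equation}\label{Sinf}
w^\top\Sigma_\infty w:=\int_0^\infty\Gamma(\tau)\,\frac{d\tau}\tau\ ,
\end{equation}
which is finite, and positive for $w\ne0$. By \eqref{late} and $\ell\le\log\rho$,
\[ \int_{t_*}^\infty\E(\Lambda_t)\,dt\lesssim\rho^{-5/4}(\ell^{1/4}+\log\rho)=o(\rho^{-9/8})\ . \]
Lemma \ref{L8}, applied to the disjoint intervals $(t_0,t_*)$ and $(t_*,\infty)$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Every subsequence has a further subsequence along which $\rho/n$ converges in $[0,\infty]$, and the proof of Theorem \ref{T2} applies along it. In case (i) the ratio of $8\ell/n$ to $\Var(L_{n,1})$ is asymptotic to $\ell/\log\frac n{1\vee\rho}=\kappa_n$. In case (ii), $\kappa_n\to1$. In case (iii) the ratio of $4\ell/\rho$ to $\Var(L_{n,1})$ is asymptotic to $\ell/\log\frac\rho n=\kappa_n$.
\end{proof}

\section{Proof of Theorems \ref{T3} and \ref{T4}}\label{S5}

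In this section $M$ and $Q$ refer to the total weight unless we say otherwise.

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{bQ}, $\rho t\,\E(Q_t)$ is bounded, and the times outside $(1/\rho,1)$ contribute $O(1/\rho)$ to the variance. Inside this interval \eqref{lim} gives the limit 4 before time $1/n$ and the limit 16 after it. So \eqref{av} yields the asymptotics of $\Var(L_n^\tot)$. In the same way, for any $s=s_n\in[1/n,1]$,
\begin{equation}\label{clock}
\rho\int_{t_0}^{s\vee t_0}Q_t\,dt=4\log^+\frac1{nt_0}+16\log^+\bigl(s(n\wedge\rho)\bigr)+o(\log\rho)\qquad\text{in }L^1\ .
\end{equation}
For $s=1$ the main terms add up to $\rho\sigma_\tot^2$, which is at least $2\log\rho$. By \eqref{early},
\[ L_n^\tot-2h=M_1-M_{t_0}+O_P(\rho^{-1/2})\ . \]
The bound \eqref{late} is $o(\sigma_\tot^{9/4})$, so the claim follows from Lemma \ref{L8}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
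Let $\alpha<1$ and $b:=\lfloor n^\alpha\rfloor$. We compare $L_n(\alpha)-\E L_n(\alpha)$ with $M_{b/n}$. Their difference is the sum of two martingale increments: one over $(0,b/n)$ with the weight $w^b-w^\tot$, and one over $(b/n,\infty)$ with the weight $w^b$.

For the second, Lemma \ref{L7} and \eqref{K} give $v_t\lesssim(b/(nt))^{1/2}$. By \eqref{bQ} its variance is $O(1/\rho)$.

For the first, let $nt/b\to0$. By \eqref{K}, both $K/m$ and $m/K$ are tight. Hence $K\to\infty$ and $bK/n\to\infty$ in probability, and Lemma \ref{L7} (i) and (iii) give $v_t\to0$. Since $v_t$ is bounded and $\log\rho\lesssim\log n$, we see from \eqref{bQ} that the variance of this increment is $o(\rho^{-1}\log n)$. Thus
\[ L_n(\alpha)-\E L_n(\alpha)=M_{(b/n)\vee t_0}-M_{t_0}+o_P\Bigl(\sqrt{\rho^{-1}\log n}\Bigr)\ , \]
where we also used \eqref{early}. By the preceding proof this holds for $\alpha=1$ and $b=n$ as well.

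For $s=b/n$ the right-hand side of \eqref{clock} equals $(g(\alpha)+o(1))\log n$. In view of \eqref{late}, Lemma \ref{L8} shows that the increments belonging to finitely many values of $\alpha$ are asymptotically independent and normal, with variances given by the increments of $g$.
\end{proof}

\section{The statistics of Watterson and of Fu and Li}\label{S6}

We finish with the proof of Corollary \ref{C5}. First we claim that
\begin{equation}\label{FL}
\frac{L_n^\tot-hL_{n,1}}{\sqrt{\sigma_\tot^2+h^2\sigma_1^2}}\ \dto\ N(0,1)\ .
\end{equation}
By passing to subsequences we may assume that $\rho/n$ converges in $[0,\infty]$. If the limit is 0, then the proofs above approximate $L_{n,1}-2$ by a martingale increment over $(0,t_1)$ with $t_1\le1/\rho$, and $L_n^\tot-2h$ by one over $(1/\rho,1)$. By Lemma \ref{L8} they are asymptotically independent, and \eqref{FL} follows. If the limit is positive or infinite, then $\sigma_\tot=o(h\sigma_1)$ by Theorem \ref{T2}, and \eqref{FL} follows from Theorem \ref{T1}.

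Given the graph, $\xi-h\xi_1$ is a linear combination of independent Poisson variables with coefficients bounded by $h$. Its conditional mean is $\frac\theta2(L_n^\tot-hL_{n,1})$. Its conditional variance is
\[ \tfrac\theta2\bigl((h-1)^2L_{n,1}+L_n^\tot-L_{n,1}\bigr)=\theta h^2(1+o_P(1))\ , \]
because $L_{n,1}\to2$ and $L_n^\tot/h\to2$ in probability. As $\theta\to\infty$, Lyapunov's condition holds. So the deviation from the conditional mean, divided by $h\sqrt\theta$, is asymptotically standard normal and independent of the graph. Together with \eqref{FL} this proves the claim for $\xi-h\xi_1$.

The variable $\xi$ is conditionally Poisson with mean $\frac\theta2L_n^\tot=\theta h(1+o_P(1))$. The same argument applies to it, with Theorem \ref{T3} in place of \eqref{FL}. \qed

\end{document}
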